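# UNIQUENESS OF STRINGY SPHALERONS AND NON-ABELIAN BLACK HOLES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The static, spherically symmetric, purely magnetic SU(2) solutions of the heterotic string effective action which approach a Yang–Mills vacuum at infinity are classified. For every number of nodes there is exactly one sphaleron, and exactly one black hole of each horizon radius. The black holes form a single branch issuing from the sphaleron. Along it the mass strictly increases and the temperature strictly decreases.

---

The low-energy heterotic string couples the Yang–Mills field to gravity and to a dilaton. Donets and Gal'tsov [1] found numerically that its SU(2) sector contains particle-like solutions (sphalerons) and black holes, analogous to those of the Einstein–Yang–Mills (EYM) system. The same solutions were obtained in [2, 3, 4]; see [5] for a review. The computations show one solution for each node number $n$ and each horizon radius. They also indicate that the specific heat never changes sign [4], and that the shooting parameter of the sphalerons tends to $1/4$ [2].

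The rigorous results known to us concern existence only. It has been proved for the EYM system [6, 7], for the Yang–Mills–dilaton system in flat space [8, 9], and for a Yang–Mills field on the Schwarzschild background [10]. Oliynyk [11] continued the flat-space dilatonic solutions to sufficiently weak gravity, an argument which does not reach the string value of the coupling. Maison [9] pointed out that a uniqueness proof was lacking even in flat space.

Here we prove existence and uniqueness at the string coupling, for all $n$ and all horizon radii, together with the two other numerical observations. The main step is to exclude static zero modes. For a single scalar equation this is traditionally done by counting zeros of the linearized solution [12], but the dilaton makes our problem a coupled one. We instead bound the index of the second variation from both sides, using a scaling transformation adapted to the string coupling. The radial variables and the classification of orbits follow [7, 9].

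We use the conventions of [1], with the characteristic length set to one. The Einstein-frame metric is

$$ds^2=\frac{\Delta\sigma^2}{r^2}dt^2-\frac{r^2}{\Delta}dr^2-r^2d\Omega^2 .$$

Let $\Phi$ be the dilaton, $f$ the magnetic Yang–Mills function, and $a=1-f^2$. The field equations are

$$\begin{aligned}
\Big(\frac{\sigma\Delta e^{-2\Phi}f'}{r^2}\Big)'&=-\frac{\sigma e^{-2\Phi}af}{r^2},&
(\sigma\Delta\Phi')'&=-\frac{\sigma e^{-2\Phi}(2\Delta f'^2+a^2)}{r^2},\\
\frac{\sigma'}{\sigma}&=\frac{2e^{-2\Phi}f'^2}{r}+r\Phi'^2,&
1-\Big(\frac\Delta r\Big)'&=\frac{e^{-2\Phi}(2\Delta f'^2+a^2)}{r^2}+\Delta\Phi'^2 .
\end{aligned}\tag{1}$$

We consider solutions with non-constant $f$ and with $\Delta,\sigma>0$ for $r>r_0$, such that $|f|,\sigma,\Delta/r^2\to1$ and $\Phi\to0$ at infinity. We identify $f$ with $-f$.

A *sphaleron* has a smooth centre at $r_0=0$, where $f=1-br^2+O(r^4)$ and $\Phi=\Phi_0$. A *black hole* has a simple zero of $\Delta$ at $r_0=r_H>0$, where all functions are smooth and $\sigma>0$. Its temperature is $T=\sigma\Delta'/(4\pi r^2)$, evaluated at $r_H$. The mass and the dilaton charge are defined by $\Delta=r^2-2Mr+o(r)$ and $\Phi=D/r+o(1/r)$.

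Our main result is the following *uniqueness theorem*:

*In every such solution $f$ has a finite number $n\ge1$ of zeros. For each $n\ge1$ there is exactly one sphaleron, and exactly one black hole for each $r_H>0$. These black holes depend smoothly on $r_H$ and tend to the sphaleron as $r_H\to0$. They satisfy $dM/dr_H>0$ and $dT/dr_H<0$, and $M$ takes every value above the sphaleron mass exactly once. The sphalerons satisfy $be^{-2\Phi_0}<1/4$, and $be^{-2\Phi_0}\to1/4$ as $n\to\infty$.*

We begin by making the equations autonomous. Let a dot denote $d/d\tau$, where $d\tau=dr/\sqrt\Delta$, and put

$$x=e^y=re^{\Phi}/\sqrt2,\qquad K=e^k={\rm const}\cdot\sigma\sqrt\Delta .$$

For a black hole we place the horizon at $\tau=0$, normalize $\dot K(0)=1$, and set $\epsilon=1$. For a sphaleron the centre is at $\tau=-\infty$, the constant is arbitrary, and $\epsilon=0$. We abbreviate

$$\begin{gathered}
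\kappa=\dot k,\quad N=\dot y,\quad \zeta=\kappa-N,\quad m=\kappa+N,\quad F=\kappa-2N,\\
U=\dot f/x,\quad V=a/x,\quad Z=2U^2+V^2,\quad g=\epsilon/K^2 .
\end{gathered}$$

Equations (1) give

$$(K\dot\Phi)^{\cdot}=-\tfrac12KZ,\qquad (K\dot r/r)^{\cdot}=K(1-\tfrac12V^2),\qquad \ddot K=K(1+U^2),$$

with the constraint $\kappa^2-(\kappa-\dot r/r)^2-\dot\Phi^2=1+U^2-V^2/2$. Hence $K(\kappa-\dot r/r+\dot\Phi)=\epsilon$, a known first integral [5]. The system becomes

$$\begin{gathered}
\ddot f+F\dot f+af=0,\qquad (K\zeta)^{\cdot}=KZ,\qquad \dot\kappa=1+U^2-\kappa^2,\\
2\kappa^2-\zeta^2-2U^2=2+g-V^2\equiv\Lambda .
\end{gathered}\tag{2}$$

The original variables are recovered from

$$2\dot\Phi=\epsilon/K-\zeta,\qquad 2\dot r/r=m-\epsilon/K .\tag{3}$$

At a critical point of $f$, including the horizon, $\ddot f$ has the sign of $-af$. Thus $|f|$ has no maximum above $1$ and no positive minimum below $1$. Our solutions therefore have $|f|<1$ away from the centre. In this region introduce

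$$P=a/x^2,\qquad \beta=\dot f/a,\qquad \theta=N+f\beta .$$

Then (2) takes the polynomial form

$$\begin{gathered}
\dot f=a\beta,\qquad \dot\beta=-(\kappa-2\theta)\beta-f,\qquad \dot P=-2P\theta,\\
\dot\theta=a(1+\beta^2)(1-P)-(\kappa-2f\beta)\theta,\qquad \dot\kappa=1-\kappa^2+aP\beta^2 .
\end{gathered}\tag{4}$$

At a horizon the values $f=f_0\in[0,1)$ and $P=P_0$ are free, while $\beta$, $\theta$ and $\kappa-1/\tau$ vanish. We use the local theorem of [7]. It states that a system $\dot u=p$, $\tau\dot w=-\lambda w+\tau q$, with $\lambda$ a positive diagonal matrix and $p,q$ analytic in $(\tau,u,w)$, has a unique bounded local solution for each $u(0)$, analytic in $\tau$ and $u(0)$. This gives the horizon orbits. By uniqueness, $f$ and $P$ are even in $\tau$.

A regular centre is the fixed point $(f,\beta,P,\theta,\kappa)=(1,-1,P_0,0,1)$ of (4), where

$$P_0=4be^{-2\Phi_0}.\tag{5}$$

Its eigenvalues are $2,-1,0,-3,-2$. The regular orbit is the branch $a>0$ of its unstable manifold, which is analytic in $a$ and smooth in $P_0$. We label this orbit by $(f_0,P_0)=(1,P_0)$. We also allow $P_0=0$, which means $x^{-2}\equiv0$.

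Put $J=N+Pf\beta$ and $H=\kappa^2-1-g$. Direct differentiation gives

$$\begin{aligned}
(Ka\theta)^{\cdot}&=Ka^2(1+\beta^2)(1-P),& (KJ)^{\cdot}&=K(1-P),\\
(KP\beta)^{\cdot}&=-KPf,& (Km)^{\cdot}&=K(2-V^2),\\
(K^2H)^{\cdot}&=2\kappa K^2U^2,& (KUV)^{\cdot}&=-KfZ .
\end{aligned}\tag{6}$$

Initially $Km=K\zeta=\epsilon$, and the other bracketed quantities vanish. If $P_0\ge1$, the first identity keeps $P\ge1$, whereas asymptotic flatness requires $P\to0$. So all our solutions are represented in the square $0\le f_0,P_0\le1$.

For every orbit of this square, as long as $|f|<1$,

$$\begin{gathered}
\theta\ge0,\quad V^2\le P\le P_0,\quad H\ge0,\quad m>\epsilon/K,\\
0\le J\le1-P,\quad |P\beta|\le1,\quad U^2\le1 .
\end{gathered}\tag{7}$$

The first line is immediate from (6). It gives $\kappa\ge1$, hence $\int^\tau K\le K$. Since $P$ is non-increasing, the bounds on $J$ and $P\beta$ follow, and $J>0$ if $P_0<1$. Finally, (2) and (6) give $\zeta\ge|U|V$. The equation $\dot U=-fV-\zeta U$ then implies $(U^2)^{\cdot}\le2V|U|(1-U^2)$, which proves the last bound. In particular an orbit can be continued for as long as $|f|<1$.

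The regular orbits are the limits of the horizon orbits as $f_0\to1$. To see this, follow a horizon orbit while $a\le1/20$. Here $\beta<0$ and $a$ increases. As long as $|\beta|\le2$, (6) gives $\theta\le5a$, so $\kappa-2\theta\ge1/2$, and this in turn keeps $|\beta|<2$. Then (4) gives $\kappa\le2$ for $\tau\ge1$ and $\beta\le-1/3$ for $\tau\ge2$. Thus $\dot a\le4a$ throughout, $\dot a\ge a/2$ for $\tau\ge2$, and $P-P_0=O(a)$ uniformly.

Now shift $\tau$ so that $a(0)=1/20$, and let $(f_0,P_0)\to(1,P_*)$. Any limiting orbit is bounded on $(-\infty,0]$, and $a,\theta,P-P_*$ decay exponentially in the past. By (4), so do $\kappa-1$ and $\beta+1$. The limit is therefore the regular orbit with $P_0=P_*$.

Call an orbit *escaping* if it crosses $|f|=1$, and *bound* if $|f|<1$ and $f\to\pm1$. Let $\mathcal N$ be the number of zeros of $f$, counted up to the escape if there is one.

*(A) For $f_0>0$, $P_0<1$ every orbit is escaping or bound, and $1\le\mathcal N<\infty$. Escape with a given $\mathcal N$ is an open condition. Near a bound orbit with $\mathcal N=n$ there is a continuous function $\Theta(f_0,P_0)$ such that orbits with $\Theta=0$ are bound with $n$ zeros, those with $\Theta>0$ escape with $n$ zeros, and those with $\Theta<0$ escape with $n+1$ zeros. Moreover $\mathcal N\to\infty$ at the sides $f_0=0$ and $P_0=1$.*

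Zeros of $f$ and crossings of $|f|=1$ are transversal, which gives openness. Also $f$ decreases until its first zero, so a bound or escaping orbit has $\mathcal N\ge1$.

Suppose that an orbit with $0<P_0<1$ does not escape. By (7), eventually $\kappa\le2$, and then by (6) eventually $J\ge(1-P_0)/3$. The quantity $R=x^2(1-P)$ obeys $\dot R=2Jx^2\ge2JR$, so $x$ grows exponentially. Every unit interval contains a point with $|\dot f|\le2$, and $|U|^{\cdot}\le V\le1/x$. Hence $U,V\to0$, and consequently $\kappa\to1$, $\zeta\to0$, $F\to-1$. For $P_0=0$ these limits are evident.

The function $E=2\dot f^2-a^2$ satisfies $\dot E=-4F\dot f^2$ and eventually increases. It must then remain non-positive, since otherwise the orbit escapes. So $\dot f\to0$ and $f$ tends to a zero of $af$. For $f_0>0$ the limit of $E$ exceeds $-1$, and the orbit is bound.

In the variables $(f,\dot f,x^{-2},\kappa,\zeta)$ the end point $(\pm1,0,0,1,0)$ is hyperbolic. Its linearization is diagonalizable, with eigenvalues $2,-1,-2,-2,-1$. Let $\Theta$ be a defining function of its stable manifold, evaluated on the orbit at a late time and positive on the side leading to $|f|>1$. It is smooth for $f_0<1$ and also along the side $f_0=1$.

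Only the case $\Theta<0$ needs comment. Once $x^{-2},\kappa-1,\zeta$ are small they stay small, with $-2<F<-1/2$, while $|f|\le1$ and $|\dot f|\le8$. The last bound persists: $\dot f^2\le1/2$ while $E\le0$, and afterwards $f$ is monotone with $|d\dot f/df|\le3$ wherever $|\dot f|\ge1$. An orbit with small $\Theta<0$ turns back with $E$ close to zero and proceeds to a zero of $f$. Between $|f|=1/2$ and $f=0$ it gains at least $1/2$ in $E$, and so it escapes.

It remains to consider the two sides. For $f_0\to0$, the ratio $f/f_0$ tends to a solution of $\ddot\xi+F\dot\xi+\xi=0$, with $F\to-1$ if $P_0<1$ and $F\to1$ if $P_0=1$. This solution has infinitely many zeros. For $P_0=1$ and $f_0>0$ we have $P\equiv1$, $\theta\equiv0$ and $(\beta^2-\ln a)^{\cdot}=-2\kappa\beta^2$. Hence $f,\beta\to0$ and $F\to1$, so $f$ has infinitely many zeros. Continuous dependence completes the proof of (A).

On the stable manifold the deviations from the fixed point, and their tangential variations, are $O(e^{-\tau})$. For $P_0>0$ the functions $x$, $K$ and $1/a$ are comparable to $e^{\tau}$. For $a$ this follows by asymptotic integration [13] of the linear equation satisfied by $1-|f|$. By (3) and (7), bound orbits with $P_0>0$ correspond one-to-one to the solutions in the theorem, and

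$$M+D=\sqrt2\lim x\zeta,\qquad M-D=\sqrt2\lim\frac{\epsilon x}{K}.\tag{8}$$

Write $C=\lim K\zeta$. For a black hole, $M-D=2\pi Tr_H^2$ and $C=(M+D)/(M-D)$.

We now fix a solution with $n$ zeros and study its perturbations. Equations (2) follow, at $\alpha=1$, from the reparametrization-invariant Lagrangian

$$L=\frac K\alpha(\zeta^2-2\kappa^2+2U^2)+\alpha K(V^2-2)-\frac{\epsilon\alpha}{K}.\tag{9}$$

Let $L_2$ be its quadratic part in $(u,v,\xi,\ell)=(\delta k,\delta y,\delta f,\delta\alpha)$. The coefficient of $\ell^2$ is $-K\Lambda<0$, and we let $\hat L_2[u,v,\xi]=\max_\ell L_2$.

For any function $s(\tau)$, the reparametrization $(s\kappa,sN,s\dot f,\dot s)$ solves the linearized equations. Adding it to a perturbation changes $L_2$, and hence $\hat L_2$, by the derivative of

$$-Ks\big[(2-V^2)(2u+s\kappa)+Z(2v+sN)+2Pf(2\xi+s\dot f)\big].\tag{10}$$

Call a locally Lipschitz pair $(v,\xi)$ *admissible* if $v,\dot v,\xi/a,\dot\xi/a$ are bounded and $\dot v=O(e^{-\tau})$ at infinity. Define

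$$Q[v,\xi]=\int\hat L_2[0,v,\xi]\,d\tau .$$

We shall also use the operator $\mathcal L=-\partial_\tau^2-F\partial_\tau+3f^2-1$. It is symmetric with the weight $K/x^2$ and satisfies

$$\mathcal Lf=2f^3,\qquad \mathcal L\dot f=\dot F\dot f,\qquad \mathcal L(fa)=6f\dot f^2 .\tag{11}$$

The upper bound on the index is the following.

*(B) There are $n$ linear conditions on admissible pairs under which $Q$ is positive definite.*

Consider the substitution $k\to k-\psi$, $y\to y+\psi$, $f\to e^\psi f$, $\alpha\to e^{-\psi}\alpha$, with an arbitrary function $\psi(\tau)$. To second order in $\psi$ it adds to $L$

$$\frac K\alpha\big[4J\dot\psi+2(1+f^2/x^2)\dot\psi^2\big]+4\alpha K\big[(1-P)\psi+(x^{-2}+P-1)\psi^2\big].\tag{12}$$

We represent a given admissible pair $(\tilde v,\tilde\xi)$ as

$$\tilde v=v+\frac m\kappa\psi,\qquad \tilde\xi=\xi+\Big(f+\frac{\dot f}\kappa\Big)\psi,\qquad \psi=V^2v+\tfrac12Pf\xi .$$

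By (7), the determinant of the map $(v,\xi)\mapsto(\tilde v,\tilde\xi)$ is

$$1+V^2(1+J/\kappa)+\tfrac12Pf^2+aPf\beta(\tfrac12-P)/\kappa\ \ge\ \tfrac12 .$$

So $(v,\xi)$ is uniquely determined and admissible. Our $n$ conditions are that $\xi$ vanish at the zeros of $f$.

The given perturbation is the sum of $(0,v,\xi,0)$, the scaling $(-\psi,\psi,f\psi,-\psi)$, and the reparametrization with $s=\psi/\kappa$. This sum makes a particular choice of $\ell$, so it gives a lower bound for $\hat L_2$. Put $B=\dot f\xi/x^2$, and note that $(KB)^{\cdot}=Kx^{-2}(\dot f\dot\xi-af\xi)$. From (9), (10) and (12), dropping $2f^2\dot\psi^2/x^2$, we obtain

$$\begin{aligned}
Q[\tilde v,\tilde\xi]\ge\int K\Big\{&\dot v^2+8B\dot v+2Zv^2+\frac{2}{x^2}\big[\dot\xi^2+(3f^2-1)\xi^2\big]\\
&+4\dot\psi\,\delta J-4\psi\,\delta P+2\dot\psi^2+4(x^{-2}+P-1)\psi^2\Big\}d\tau .
\end{aligned}\tag{13}$$

Here $\delta J$ and $\delta P$ are the variations produced by $(v,\xi)$. The second-order part of $e^\psi(f+\xi)$ contributes only a total derivative, because the background solves the field equations. All boundary terms are bounded multiples of $K\psi$ or $KBv$ and vanish at both ends.

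Now write $\xi=fah$, and set

$$\chi=\dot v+4B,\qquad \omega=Pf\dot h,\qquad z=P\beta v,\qquad \Xi=2B/a+f(2z-\omega).$$

By the last identity of (11), the fourth term in the braces of (13) may be replaced by $(2a\omega^2+12B^2)/P$. The boundary term $2Kx^{-2}\xi^2(fa)^{\cdot}/(fa)$ vanishes at both ends and at the zeros of $f$. Also $2Zv^2=2Pav^2+4az^2/P$.

Differentiating $\psi=Pa(v+f^2h/2)$ and varying $J$ and $P$ gives

$$\begin{gathered}
\delta J=\chi-\Xi,\qquad \delta P=2Pv-4\psi/a,\\
\dot\psi+2J\psi=Pa\chi-\big[a(4P-1)+(2-P)f^2\big]B+af\big[\tfrac12\omega-(4-2P)z\big].
\end{gathered}\tag{14}$$

The terms containing only $v$ and $\psi$ satisfy

$$2Pav^2-4\psi\,\delta P+4(P/a+P-1)\psi^2\ \ge\ 2Pa(v-2\psi/a)^2+12\psi^2/a .$$

Put $Y=\chi-2\Xi$, so that $\chi^2-2(\delta J)^2=2\Xi^2-Y^2$. Then (13) becomes

$$Q\ge\int K\Big\{\Pi-Y^2+\Big(\frac{12}P-16\Big)B^2+2Pa\Big(v-\frac{2\psi}a\Big)^2\Big\}d\tau,\tag{15}$$

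where

$$\Pi=2(\delta J+\dot\psi)^2+\frac{12}a\psi^2+2\Xi^2+\frac aP(2\omega^2+4z^2).$$

We show that the integrand is non-negative at every point. Let $\gamma=(5P-3)/2$ and $\lambda=P/2-1+d$, with $d$ an arbitrary real number. From (14) and the definition of $\Xi$,

$$\begin{aligned}
(1+Pa)Y-2(d+a\gamma)B={}&(\delta J+\dot\psi)+2J\psi-(1+2Pa+a\lambda)\Xi\\
&-af\big[(\lambda+\tfrac12)\omega-2(\lambda+2-P)z\big].
\end{aligned}$$

The Cauchy–Schwarz inequality and $0\le J\le1-P$ yield

$$\big[(1+Pa)Y-2(d+a\gamma)B\big]^2\le\big[(1+Pa)^2+aG\big]\Pi,\tag{16}$$

where

$$G=P^2a+\tfrac13(1-P)^2+\lambda(1+2Pa)+\tfrac12a\lambda^2+Pf^2\big[\tfrac12(\lambda+\tfrac12)^2+(\lambda+2-P)^2\big].$$

Using $a+f^2=1$, we find $G=G_0+G_1d+G_2d^2$ with

$$\begin{aligned}
G_0&=a\Big[\tfrac{17}8P^2-2P-\tfrac12+\tfrac13(1-P)^2\Big]+f^2\Big[\tfrac38P^3-\tfrac{11}{12}P^2+\tfrac{23}{24}P-\tfrac23\Big],\\
G_1&=2+a\big(\tfrac52P-2\big)-\tfrac12f^2(1-P)(2-P),\\
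G_2&=\tfrac12a+\tfrac32Pf^2\ \le\ \tfrac12+f^2 .
\end{aligned}$$

The first bracket in $G_0$ is convex in $P$, with values $-1/6$ and $-3/8$ at $P=0$ and $P=1$. The second is increasing and equals $-1/4$ at $P=1$. Hence $G_0\le-1/6$.

If $P\le3/5$, take $d=0$. The coefficient $12/P-16$ is positive, so (16) and one more application of Cauchy–Schwarz give

$$(1+Pa)^2Y^2\le\Big[(1+Pa)^2+a\Big(G_0+\frac{aP\gamma^2}{3-4P}\Big)\Big]\Big[\Pi+\Big(\frac{12}P-16\Big)B^2\Big].$$

Here $P\gamma^2/(3-4P)\le P(3-5P)/4\le9/80<1/6$. Therefore

$$\Pi-Y^2+(12/P-16)B^2\ge0,\quad\text{with equality only if }\Pi=0.\tag{17}$$

If $P>3/5$, then $0<\gamma<1$ and

$$12/P-16+4\gamma=2(6-5P)(1-P)/P\ge0 .$$

In this range $|G_1-2|\le1/2$. Since $1/a\ge1+f^2$, we also have $1/(a\gamma)-G_2\ge1/2$. Thus for every $d$

$$G-\frac{(d+a\gamma)^2}{a\gamma}\le-\frac16+\frac{|d|}2-\frac{d^2}2\le-\frac1{24}.$$

For $Y\ne0$ choose $d$ so that $d+a\gamma=-2\gamma(1+Pa)B/Y$. Then (16) gives $\Pi>Y^2+4\gamma B^2$. For $Y=0$ let $d\to\infty$ in (16), which gives $4B^2\le aG_2\Pi\le\frac9{16}\Pi$. So (17) holds in this range too.

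Consequently $Q\ge0$. If $Q=0$, then (15) and (17) force $\psi=v=0$, and hence $\xi=0$. This proves (B).

For the lower bound we need the following consequences of (2), in which $\nu=\kappa+N/3=(2\kappa+m)/3>0$ and $\rho=g+3H+2\zeta N$:

$$\dot\kappa=U^2-g-H,\qquad \dot N=H+\zeta N-3U^2,\qquad \dot F=7U^2-\rho .\tag{18}$$

By Rolle's theorem we can choose $n-1$ interior zeros $\tau_1<\dots<\tau_{n-1}$ of $\dot f$. Put $\tau_n=\infty$. At a zero of $\dot f$ we have $N=J>0$, and $N\to1$ at infinity. Let $I_i$ be the maximal open interval with right end $\tau_i$ on which $N\dot f\ne0$. These $n$ intervals are disjoint, and $N>0$, $\rho>0$ on them.

Let $t$ solve $N\dot t=3U^2t$ on each $I_i$, and put $t=\dot t=0$ elsewhere. If $I_i$ begins at an interior zero of $N$, then $t\to0$ there. So $t$ can jump only where $\dot f=0$, and $\dot t$, which does not include the jumps, is integrable. Let $u$ be a continuous solution of $\dot u=\nu\dot t-gu/m$, and put

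$$s=-u/\kappa,\qquad v=Ns,\qquad \xi=(t+s)\dot f .\tag{19}$$

The data $(t,u)$ form a space of dimension $n+1$. The function $s$ obeys

$$\kappa\dot s=-\nu\dot t-(U^2-H-gN/m)s ,$$

so it has finite limits at both ends. In $\dot v$ and $\dot\xi$, the derivative $\dot t$ occurs only in the bounded combination $N\dot t$. Hence the pairs (19) are admissible.

*(C) The pairs (19) satisfy $Q\le Cv(\infty)^2$. The inequality is strict if $t\not\equiv0$. For a black hole it is also strict if $u\not\equiv0$.*

The pair (19) is a reparametrization of $(u,0,t\dot f)$. Expanding (9) and using (6) and (11), we find

$$\begin{aligned}
L_2[u,0,t\dot f,\ell]={}&K\big\{-gu^2-\dot u^2-4U^2t\dot u+2U^2(\dot t^2+\dot Ft^2)\\
&\qquad+2\ell\,[gu+m\dot u-2U^2(\dot t-Ft)]-\Lambda\ell^2\big\}\\
&+\big[K(-mu^2+4U^2ut+2x^{-2}\dot f\ddot f t^2)\big]^{\cdot}.
\end{aligned}$$

With our $t$ and $u$, the bracket multiplying $2\ell$ equals $\Lambda\dot t$, because $m\nu+\frac23NF=2\kappa^2-\zeta^2$. The maximum of the braces over $\ell$ is then

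$$-2\rho U^2t^2+2gu\dot t-gu^2-g^2u^2/m^2 .$$

Substitute $\dot t=(\dot u+gu/m)/\nu$ in the second term and separate the derivative of $Kgu^2/\nu$. With (10) and (18), this gives

$$\hat L_2[0,v,\xi]=\dot{\mathcal B}-K\Big\{2\rho U^2t^2+\frac{gu^2}{\nu^2}\Big(\frac23H+\frac49N^2\Big)+g^2u^2\Big(\frac1\nu-\frac1m\Big)^2\Big\},\tag{20}$$

where

$$\begin{aligned}
\mathcal B={}&K\kappa s^2\big[2-V^2-\kappa(m-g/\nu)\big]\\
&+K\big[4U^2ut+2x^{-2}\dot f\ddot ft^2-2Pf\dot f s(2t+s)-ZNs^2\big].
\end{aligned}$$

The function $\mathcal B$ is continuous, and its second line vanishes at both ends. At infinity, $2-\kappa m=\kappa\zeta-2(\kappa^2-1)$ gives $\mathcal B\to Cv(\infty)^2$. At a regular centre $\mathcal B\to0$. At a horizon $\kappa N\to(1-V^2)/2$ and $m\nu-g\to1+\frac23(1-V^2)$, so $\mathcal B\to s^2(1-V^2)/3\ge0$. Integrating (20) proves (C).

The two bounds together exclude zero modes. Consider a nonzero variation of $(f_0,P_0)$ which annihilates $d\Theta$; for a sphaleron only $P_0$ is varied. The corresponding variation of the orbit is tangent to the stable manifold, so the variations of $C$, $M$ and $D$ are defined. Taken at fixed $K$, it gives an admissible solution $(v_0,\xi_0)$ of the linearized equations. This solution is nonzero, since $f_0$ or $P_0$ changes.

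The momenta conjugate to $y$ and $f$ in (9) are $-2K\zeta$ and $4K\dot f/x^2$. Their initial values do not vary. Integration by parts therefore gives, for every admissible pair,

$$Q\big((v_0,\xi_0),(v,\xi)\big)=-\delta C\;v(\infty).\tag{21}$$

Consider the regular solutions first, and suppose that $\partial\Theta/\partial P_0=0$ at a sphaleron. Letting the normalization of $K$ depend on $P_0$ adds a multiple of $(N,\dot f)/\kappa$ to the mode, so we may arrange $v_0(\infty)=0$. By (C), $Q$ is negative definite on the $n$-dimensional space of pairs (19) with $u(\infty)=0$. By (21), adjoining the mode produces a space of dimension $n+1$ on which $Q\le0$. This contradicts (B). Hence

$$\partial\Theta/\partial P_0\ne0\quad\text{at every sphaleron.}\tag{22}$$

For a black hole, (8) gives $v_0(\infty)=\delta\ln(M-D)$. Suppose that $\delta M=0$ or $\delta(M+D)=0$. Since $2M=(C+1)(M-D)$ and $M+D=C(M-D)$, this means $-\delta C=p\,v_0(\infty)$ with $p=C+1$ or $p=C$, respectively.

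By (21), the mode lies in the kernel of $Q-p\,v(\infty)^2$. By (C), this form is negative definite on a space of dimension $n+1$, so it is non-positive on a space of dimension $n+2$. That space contains a nonzero pair which satisfies $v(\infty)=0$ and the $n$ conditions of (B), a contradiction. Hence

$$\delta M\ne0,\qquad \delta(M+D)\ne0\qquad\text{for every nonzero variation in }\ker d\Theta .\tag{23}$$

In particular $\ker d\Theta$ is one-dimensional, and the black holes with $n$ zeros form smooth curves.

Along such a curve the first law holds. Indeed, write $\Delta=r^2-2r\mu$ and vary (1) at fixed $r$:

$$(\sigma\,\delta\mu)'=\big[\sigma\Delta\,(2e^{-2\Phi}f'\delta f/r^2+\Phi'\delta\Phi)\big]'.$$

The bracket vanishes at both ends, and $\delta\mu(r_H)=\Delta'(r_H)\,\delta r_H/(2r_H)$. Therefore

$$dM=2\pi Tr_H\,dr_H .\tag{24}$$

By (23), $r_H$ is a local coordinate on every curve.

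To count the curves we examine the side $P_0=0$. For $f_0<1$ it describes a Yang–Mills field on the Schwarzschild background, with $F=\coth\tau-2\tanh(\tau/2)$ and $\dot F<0$. Take a bound orbit with $n$ zeros, and put $\xi=\partial f/\partial f_0$ and $A=\exp\int F\,d\tau$. Since $\mathcal L\xi=0$, (11) gives

$$[A(\dot f\dot\xi-\ddot f\xi)]^{\cdot}=A\dot F\dot f\xi,\qquad [A(f\dot\xi-\dot f\xi)]^{\cdot}=2Af^3\xi .\tag{25}$$

Both brackets vanish at the horizon.

The zeros of $\dot f$ divide the half-line into at least $n$ intervals, and $\xi$ vanishes inside each of them. Otherwise, taking $\dot f,\xi>0$ there, the first bracket would start non-positive and decrease. At a finite right end this bracket is non-negative, while at an infinite one we would get $\xi/\dot f\to-\infty$.

The second identity shows that $|\xi/f|$ increases, starting from the horizon or from a zero of $\xi$, until $f$ vanishes. So each zero of $\xi$ is preceded by its own zero of $f$. Thus $\xi$ has exactly $n$ zeros. Beyond the last one $f$ and $\xi$ have the same sign, and (25) gives $\xi/f\to+\infty$. It follows that $\partial\Theta/\partial f_0>0$.

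At the corner $(f_0,P_0)=(1,0)$ we have $F\equiv-1$ and $E>0$, so this orbit escapes with $\mathcal N=1$. As $f_0$ decreases along the side $P_0=0$, the number $\mathcal N$ changes only at bound orbits. By (A) it increases by one at each of them and tends to infinity. So this side contains exactly one bound orbit for each $n\ge1$.

Let $\Gamma_n$ be the set of points of the square whose orbits are bound with $n$ zeros. By (A) it is compact. It avoids the sides $f_0=0$ and $P_0=1$ and the corner $(1,0)$. Its part $\Gamma_n^\circ$ in the open square consists of the black holes, for which

$$r_H=e^{-\Phi_H}\sqrt{\frac{2(1-f_0^2)}{P_0}},\qquad \Phi_H=\frac12\int_0^\infty\Big(\zeta-\frac1K\Big)d\tau\ge0 .$$

Hence $r_H\to0$ as a point of $\Gamma_n^\circ$ approaches $f_0=1$. As it approaches $P_0=0$, the value $\Phi_H$ stays bounded, by the uniform decay on the stable manifold, and $r_H\to\infty$.

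Thus $r_H:\Gamma_n^\circ\to(0,\infty)$ is a proper local diffeomorphism, and the number of black holes is the same for all $r_H$. For large $r_H$ they lie near the unique point of $\Gamma_n$ with $P_0=0$. By the implicit function theorem, $\Gamma_n$ is a single arc there. The number is therefore one, and $\Gamma_n^\circ$ is a single smooth curve parametrized by $r_H$.

The limit set of this curve as $r_H\to0$ is non-empty, connected, and consists of sphalerons. By (22) the sphalerons with $n$ zeros are isolated, so the limit set is one point. Conversely, (22) shows that $\Theta$ changes sign along $f_0=1$ at any such sphaleron. By continuity, $\Theta$ has nearby zeros on the segments $f_0={\rm const}<1$, so that sphaleron belongs to the limit set. There is therefore exactly one sphaleron with $n$ zeros.

The bound $be^{-2\Phi_0}<1/4$ is the inequality $P_0<1$, by (5). By (A), $\mathcal N$ is bounded on every compact part of the segment $f_0=1$, $0\le P_0<1$. Hence $P_0\to1$ as $n\to\infty$, which is the limit $1/4$ observed in [2].

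Finally we turn to the mass and the temperature. By (24), $M$ increases with $r_H$. By (8) and continuity on the stable manifold, it tends to the sphaleron mass as $r_H\to0$. It is unbounded, since $\mu'\ge0$ gives $M\ge r_H/2$.

By (23), the derivative of $M+D$ along the branch never vanishes. Since $D\ge0$ and $M\to\infty$, this derivative is positive. Combining (24) with $M-D=2\pi Tr_H^2$, we obtain

$$\frac{dT}{dr_H}=-\frac1{2\pi r_H^2}\,\frac{d(M+D)}{dr_H}<0 .$$

This completes the proof of the theorem.

In summary, the family found numerically in [1] exists for all node numbers and all horizon radii, and it has no further branches. A solution is determined by its mass and the integer $n$, and so is its dilaton charge. Every black hole of the family has negative specific heat. The proof is restricted to the magnetic, spherically symmetric sector, and identities (6) and (12) use the string value of the dilaton coupling. Other couplings and configurations with an electric field are not covered.
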